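\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\m{\mu}
\def\n{\nu}
\def\x{\chi}
\def\B{\mathcal{B}}
\def\tr{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\Large\bf Black Holes on Codimension-2 Branes\\[2mm] with a Vacuum Gauss-Bonnet Bulk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a black hole on a thin conical brane of Einstein-Gauss-Bonnet gravity needs neither bulk matter nor a fine-tuning of the couplings. Every analytic brane metric that varies slowly on the scale of the bulk AdS length extends to an exact vacuum solution, which is regular from the brane to the conformal boundary. The solution is the sum of a gradient expansion whose convergence we prove. In six dimensions this gives large Schwarzschild-(A)dS and Kerr-Newman black holes on the brane, with regular horizons that extend through the whole bulk. The matter required by earlier solutions is replaced by a warping that depends on the position along the brane.
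\end{abstract}

\section{Introduction}

A brane of codimension-2 responds to its tension by opening a conical deficit in the transverse space. In Einstein gravity a regular cone can carry nothing but tension~\cite{Cline}. If a Gauss-Bonnet (GB) term is added in the bulk~\cite{Bostock}, or a curvature term on the brane~\cite{PP}, the junction conditions become the ordinary Einstein equations for the induced metric. They then allow all the black holes of General Relativity (GR), and the problem is to find a bulk for them.

Without the GB term, an Einstein metric can simply be multiplied by a warp factor (see for example~\cite{Miao}). Six-dimensional black holes pierced by a tense brane are also known~\cite{Kaloper}. The GB term, however, brings the Weyl tensor of the brane into the bulk equations~\cite{Barcelo,DG}. The warped vacuum metrics in six dimensions were classified in~\cite{BCGZ}. For generic couplings the four-dimensional metric must be Einstein with a \emph{constant} squared Weyl tensor, which excludes Schwarzschild and Kerr. At tuned couplings there are vacuum black strings~\cite{MD,BCGZ}, but their four-dimensional sections are not the black holes of GR. The same is true of the numerical strings of~\cite{KT}.

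Black holes of GR were placed on a conical brane by Cuadros-Melgar, Papantonopoulos, Tsoukalas and Zamarias~\cite{CM5,CM6}, in work reviewed in~\cite{Pap}. In five dimensions they extended the BTZ black hole into the bulk. They did the same for its short distance correction, at tuned values of the couplings. In six dimensions they extended the Schwarzschild-AdS black hole. This required bulk matter with transverse pressures proportional to $-1/r^6$, and the form of this matter was traced to a constraint imposed by the GB term. Charmousis, Kofinas and Papazoglou~\cite{CKP} later pointed out that this constraint omits the second normal derivative of the metric. They checked the consistency of the equations at the first orders in the distance from a cosmological brane. To our knowledge no vacuum bulk has been constructed, with a non-zero GB coupling, for a Schwarzschild or Kerr metric on such a brane.

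In this work we construct it. We give up the warped ansatz and prove that \emph{every} sufficiently slowly varying analytic brane metric has a vacuum bulk that reaches the AdS boundary. The result holds in all bulk dimensions from five upwards, for all non-negative GB couplings below the value at which the two AdS vacua merge. The brane metric is reproduced exactly. It may rotate, carry charge or depend on time.

We use the gradient expansion, which is familiar as a formal method on codimension-1 branes~\cite{gradient}. Local embeddings of analytic branes by the Cauchy-Kovalevskaya theorem are also known in codimension-1~\cite{SW}, as is a singular version of that theorem at Killing horizons in Einstein gravity~\cite{Moncrief}. Our norm, with a shrinking radius of analyticity and the supremum taken inside the sum, adapts an idea of Chemin~\cite{Chemin} and the Banach algebra method of~\cite{Wagschal}. The solution is global because the warping damps derivatives along the brane exponentially, so only a finite amount of analyticity is spent over the infinite bulk.

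\section{Vacuum Solutions in Braneworlds of Codimension-2}

We take a brane $\Sigma$ of dimension $n\geq3$, with metric $h$, in a bulk of dimension $n+2$. The models of~\cite{Pap} have $n=3,4$. The action is
\be
S=\frac{M_*^n}{2}\left\{\int d^{n+2}x\sqrt{-g}\,\big(R-2\Lambda+\alpha\,\mathcal G\big)+r_c^2\int d^nx\sqrt{-h}\,R[h]\right\}+\int d^nx\,\mathcal L_{brane}\,,
\ee
where $\mathcal G=R^2-4R_{MN}R^{MN}+R_{MNKL}R^{MNKL}$. There is no bulk matter, so away from the brane
\be\label{bulk}
E^M_N\equiv\Lambda\delta^M_N-\frac14\,\delta^{MAB}_{NCD}R^{CD}{}_{AB}-\frac{\alpha}{8}\,\delta^{MABCD}_{NEFGH}R^{EF}{}_{AB}R^{GH}{}_{CD}=0\,.
\ee
The tensor $E_{MN}$ is symmetric and identically conserved~\cite{Lovelock}. We write the metric as
\be\label{metric}
ds^2=g_{\m\n}(x,\x)dx^\m dx^\n+d\x^2+L^2(x,\x)d\theta^2\,,\qquad\theta\sim\theta+2\pi\,,
\ee
and a prime denotes $\partial_\x$. We call the cone at $\x=0$ \emph{regular} if $g_{\m\n}$ is smooth and even in $\x$, $L$ is smooth and odd, and $L'(x,0)=\beta$ is a positive constant. The extrinsic curvature of the brane then vanishes, and the junction conditions for $h=g(x,0)$ are~\cite{Bostock,PP,Pap}
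\be\label{junction}
\big(r_c^2+8\pi\alpha(1-\beta)\big)\,G_{\m\n}[h]=M_*^{-n}\,T^{(br)}_{\m\n}+2\pi(1-\beta)\,h_{\m\n}\,.
\ee
If the brane has tension $\sigma$, these are Einstein's equations for the remaining brane matter. Their cosmological constant $\Lambda_b$ is related to the deficit angle by
\be\label{deficit}
2\pi(1-\beta)(1+4\alpha\Lambda_b)=M_*^{-n}\sigma-r_c^2\Lambda_b\,.
\ee
Here $\beta$ is an integration constant, so (\ref{deficit}) does not tune any coupling. On the open set $0<M_*^{-n}\sigma-r_c^2\Lambda_b<2\pi(1+4\alpha\Lambda_b)$ it gives $0<\beta<1$. For $\alpha>0$ Newton's constant on the brane is then positive.

We assume
\be\label{range}
\Lambda<0\,,\qquad0\leq\alpha|\Lambda|<\frac{n(n+1)}{8(n-1)(n-2)}\,.
\ee
The upper bound is $3/4$ in five dimensions and $5/12$ in six. Equivalently, there are a length $\ell$ and a number $0\leq a<1/2$ such that
\be
\Lambda=-\frac{n(n+1)(1-a)}{2\ell^2}\,,\qquad a=\frac{(n-1)(n-2)\alpha}{\ell^2}\,.
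\ee
The length $\ell$ is the radius of the AdS vacuum on the Einstein branch. In the calculations we set $\ell=1$.

Consider first diagonal metrics that depend only on $\x$. Let $k_i$, $i=1,\dots,n+1$, be the logarithmic derivatives of their scale factors. The sectional curvatures are $-k_ik_j$ and $-(k_i'+k_i^2)$. By (\ref{bulk}), a diagonal component $E^M_M$ equals $\Lambda$, minus the sum of the sectional curvatures of the coordinate planes orthogonal to the direction $M$, minus $4\alpha$ times the sum of their products over disjoint pairs of such planes. In terms of the elementary symmetric polynomials $e_m$ of the $k_i$, this reads
\be\label{diag}
E^\x_\x=\Lambda+e_2-12\alpha e_4\,,\qquad E^i_i=\Lambda-\Phi+\pi_i'+e_1\pi_i\quad(\text{no sum})\,,
\ee
where $\Phi=e_2-4\alpha e_4$ and $\pi_i=\partial\Phi/\partial k_i$.

For $g_{\m\n}=F^2(\x)\eta_{\m\n}$ and $L=L_0(\x)$ we define
\be
H=F'/F\,,\qquad J=L_0'/L_0\,,\qquad Q=1-2aH^2\,,\qquad V=F^nL_0\,.
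\ee
The $(\theta\theta)$ equation is
\be\label{ode}
QH'=\frac{n+1}{2}\,(1-H^2)(1-a-aH^2)\,.
\ee
The $(\x\x)$ equation is the same with $H'$ replaced by $HJ-H^2$. We therefore take
\be
H(0)=0\,,\qquad F(0)=1\,,\qquad L_0=F'/F''(0)\,,
\ee
which gives $HJ=H'+H^2$. The $(\m\n)$ equations follow from the conservation of $E$. The function $H$ is odd, and it increases from $0$ to $1$ on $\x\geq0$. Equation (\ref{ode}) has the first integral
\be\label{first}
(1-H^2)(1-a-aH^2)=(1-a)F^{-(n+1)}\,.
\ee
This solution is the GB version of the AdS soliton~\cite{soliton}, which was used as a bulk for flat branes in~\cite{CP,CKP}. Its curvature is bounded and tends to that of AdS.

We say that $h$ is \emph{analytic on the scale $D$} at a point if there are analytic coordinates centred there with the following properties: $h_{\m\n}(0)=\eta_{\m\n}$, the Taylor series of $h_{\m\n}$ converge in the complex polydisc $|x^\m|<D$, and $|h_{\m\n}-\eta_{\m\n}|\leq1$ in that polydisc.

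\medskip\noindent{\bf Theorem.} {\it Assume (\ref{range}). There is a constant $C_*$, depending only on $n$ and $\alpha|\Lambda|$, with the following property. Let $h$ be a Lorentzian metric that is analytic on a scale $D\geq C_*\ell$ at every point of $\Sigma$. Then for every $\beta>0$ the vacuum equations (\ref{bulk}) have a solution
\be\label{sol}
ds^2=F^2(\x)\,\hat g_{\m\n}(x,\x)dx^\m dx^\n+d\x^2+\beta^2L_0^2(\x)\,e^{2v(x,\x)}d\theta^2
\ee
for all $x\in\Sigma$ and all $0<\x<\infty$, such that:

(i) $\hat g$ and $v$ are analytic and even in $\x$, with $\hat g(x,0)=h$ and $v(x,0)=0$. The cone is thus regular, and the induced metric is exactly $h$.

(ii) At the centre of each of the above charts, $\hat g-h$ and $v$ are $O(\ell^2/D^2)$, uniformly in $\x$. The components of the Riemann tensor in the orthonormalised coordinate frame differ from those of the soliton by $O(D^{-2}e^{-2\x/\ell})$. The metric has a $C^{1,1}$ conformal compactification at $\x=\infty$.

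(iii) $\hat g-h$ and $v$ are the sums of convergent series, whose $j$-th terms are covariant expressions with $2j$ derivatives of $h$. Every local isometry of $h$ extends to the bulk.}

\medskip
The theorem places no field equation on $h$. If $h$ solves (\ref{junction}), then (\ref{sol}) solves the complete brane-bulk system. All scalar polynomials in the bulk Riemann tensor are bounded for $\x>0$, by (ii).

\section{Extension of the Brane Metric into the Bulk}

We now prove the theorem. The bulk equations do not involve $\beta$, so we set $\beta=1$. We first solve the $(\m\n)$ and $(\theta\theta)$ equations in one chart. We then show that the remaining equations follow and that the charts fit together. Constants $C$ depend only on $n$ and $a$.

\paragraph{The equations.}
To count derivatives along the brane, replace $F^2\hat g$ in (\ref{sol}) by $\lambda^{-1}F^2\hat g$, and call the brane coordinates $y^\m$. Put
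\be
A=\tfrac12\,\hat g^{-1}\hat g'\,,\qquad K^\m_\n=H\delta^\m_\n+A^\m_\n\,,\qquad k=J+v'\,.
\ee
With $\nabla$ and $\hat R$ referring to $\hat g$, the Gauss-Codazzi equations give
\be\label{even}
\begin{aligned}
R^{\x\m}{}_{\x\n}&=-(K'+K^2)^\m_\n\,,\\
R^{\x\theta}{}_{\x\theta}&=-L_0''/L_0-v''-2Jv'-v'^2\,,\\
R^{\theta\m}{}_{\theta\n}&=-kK^\m_\n-\lambda F^{-2}\big(\nabla^\m\nabla_\n v+\nabla^\m v\nabla_\n v\big)\,,\\
R^{\m\n}{}_{\rho\sigma}&=\lambda F^{-2}\hat R^{\m\n}{}_{\rho\sigma}-K^\m_\rho K^\n_\sigma+K^\m_\sigma K^\n_\rho\,,
\end{aligned}
\ee
and
\be\label{odd}
R^{\x\m}{}_{\rho\sigma}=\nabla_\sigma A^\m_\rho-\nabla_\rho A^\m_\sigma\,,\qquad
R^{\theta\x}{}_{\theta\m}=-\partial_\m v'-(J-H+v')\partial_\m v+A^\n_\m\partial_\n v\,.
\ee
The components $R^{\rho\sigma}{}_{\x\m}$ and $R^{\theta\m}{}_{\theta\x}$ are obtained from (\ref{odd}) by moving indices with $\hat g$ and multiplying by $\lambda F^{-2}$. All other components follow by antisymmetry or vanish.

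In $E^\m_\n$ and $E^\theta_\theta$, the generalised Kronecker deltas force $\x$ to occur among the curvature indices either not at all, or once above and once below. The components (\ref{odd}) therefore enter these equations only in products of two, with a factor $\lambda F^{-2}$. The equations are polynomial in $\lambda$, and we allow $\lambda$ to be complex. For $\lambda=0$ they are ordinary differential equations in $\x$, solved by $\hat g=h(y)$, $v=0$ for any $h$.

\paragraph{The linearised equations.}
We linearise about this solution at $\lambda=0$. Let $c_{ij}=\partial^2\Phi/\partial k_i\partial k_j$. Then $\pi_i-\pi_j=(k_j-k_i)c_{ij}$, and (\ref{diag}) gives
\be\label{lindiag}
\delta E^i_i=\frac1V\Big(V\sum_{j\neq i}c_{ij}\,\delta k_j\Big)'+\sum_{j\ne i}(k_j-k_i)\,c_{ij}\,\delta k_j\,.
\ee
On the soliton $c_{\m\theta}=Q$, and for $\m\neq\n$
\be
c_{\m\n}=Z\equiv1-\frac{2a}{n-1}\big[(n-3)H^2+2HJ\big]=Q-\frac{4aH'}{n-1}\,.
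\ee
From (\ref{ode}) and (\ref{first}) we find
\be\label{QZ}
\begin{aligned}
Q^2&=(1-2a)^2+4a(1-a)F^{-(n+1)}\,,\\
QZ&=(1-2a)^2+2a(1-a)\,\frac{n-3}{n-1}\,F^{-(n+1)}\,.
\end{aligned}
\ee
In the range (\ref{range}), both $Q$ and $Z$ are therefore bounded below by positive constants.

The linearised equations are Lorentz covariant, and traceless symmetric tensors form an irreducible representation. The diagonal perturbations (\ref{lindiag}) thus determine the whole operator:
\be\label{lin}
\delta E^\theta_\theta=T_1(\tr A)\,,\qquad
\delta E^\m_\n=T_2\big(\delta^\m_\n\,\tr A-A^\m_\n\big)+\delta^\m_\n\,T_3v'\,.
\ee
Each of $T_1,T_2,T_3$ has the form $Tp=(wcp)'/w$, with respectively
\be
(w,c)=(F^{n+1},Q)\,,\qquad(F^nL_0,Z)\,,\qquad(F^{n-1}L_0^2,Q)\,.
\ee
The only solution of $Tp=f$ that vanishes at $\x=0$ is
\be\label{inverse}
p(\x)=\frac1{w(\x)c(\x)}\int_0^\x wf\,.
\ee
The system (\ref{lin}) is triangular. We obtain $\tr A$ from $T_1$, the traceless part of $A$ from $T_2$, and finally $v'$ from $T_3$.

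\paragraph{The function spaces.}
Integrating (\ref{ode}) near $H=1$ shows that $e^{-(n+1)\x}$ equals $1-H$ times a function of $H$ that is holomorphic and non-zero at $H=1$. Hence $H$, $Fe^{-\x}$, $L_0e^{-\x}$, $Q$ and $Z$ are holomorphic functions of $e^{-(n+1)\x}$ near zero, with non-zero values there. On the real axis $F$, $L_0/\x$, $Q$ and $Z$ are analytic, even and positive.

It follows that the soliton is holomorphic in a strip $S=\{|\mathrm{Im}\,\x|<b\}$, for some $b>0$. Writing $s=|\x|$ and $\bar s=\min(s,1)$, we have in $S$
\be\label{strip}
|F|\asymp e^s\,,\qquad|L_0|\asymp\bar s\,e^s\,,\qquad|Q|\asymp|Z|\asymp1\,,
\ee
where $\asymp$ means that the ratio is bounded above and below by positive constants. Moreover $H$, $H'$, $Q'$, $Z'$, $L_0''/L_0$ and $\bar sJ$ are bounded, and $J-H=H'/H=O(e^{-(n+1)s})$ for $s\geq1$.

Let $\varrho(s)=1+e^{-s}$. For power series $f=\sum_If_I(\x)y^I$, where $I$ is a multi-index and the $f_I$ are holomorphic in $S$, define
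\be
\|f\|_\gamma=\sum_I\ \sup_{\x\in S}\ e^{\gamma s}\varrho(s)^{|I|}\,|f_I(\x)|\,,\qquad\gamma\ge0\,.
\ee
Let $\B_\gamma$ be the Banach space on which this norm is finite. Its elements are holomorphic for $\x\in S$ and $|y^\m|<1$. We have $\|fg\|_{\gamma+\gamma'}\leq\|f\|_\gamma\|g\|_{\gamma'}$, so $\B_0$ is a Banach algebra. Also $F^{-2}\in\B_2$.

We need two estimates for functions with $f|_{\x=0}=0$:
\begin{align}
\|\partial_\m f\|_\gamma&\leq2\big(\|f'\|_{\gamma+1}+\gamma\|f\|_{\gamma+1}\big)\,,\label{gain}\\
\|Jf\|_\gamma&\leq C\big(\|f\|_\gamma+\|f'\|_\gamma\big)\qquad(\gamma\le2)\,.\label{hardy}
\end{align}
To prove (\ref{gain}), follow the ray $t\mapsto t\x/s$, $0\leq t\leq s$, which lies in $S$. Along it
\[
\Big|\frac{d}{dt}\big(e^{\gamma t}f_I\big)\Big|\leq b_I\,e^{-t}\varrho(t)^{-|I|}\,,\qquad\sum_Ib_I=\|f'\|_{\gamma+1}+\gamma\|f\|_{\gamma+1}\,.
\]
The operator $\partial_\m$ takes a coefficient of degree $m+1$ to one of degree $m$, and multiplies it by at most $m+1$. Since $e^{-t}=-d\varrho/dt$,
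\be
(m+1)\,\varrho(s)^m\int_0^se^{-t}\varrho(t)^{-m-1}dt\leq
\begin{cases}(m+1)/m\,,&m\geq1\,,\\ \ln2\,,&m=0\,.\end{cases}
\ee
Summing over $I$ gives (\ref{gain}). To prove (\ref{hardy}), note that $J$ is bounded for $s\geq1$. For $s\leq1$ use $|J|\leq C/s$, $f(\x)=\x\int_0^1f'(\tau\x)d\tau$ and $\varrho(\tau s)\geq\varrho(s)$.

Let $X$ be the space of odd functions of $\x$ with finite norm $\|p\|_X=\|p\|_2+\|p'\|_2$. Let $Y$ be the even part of $\B_2$. For $p\in X$ and $U=\int_0^\x p$, we apply (\ref{gain}) to $p$ with $\gamma=1$, and then to $U$ and $\partial_\m U$ with $\gamma=0$. Together with (\ref{hardy}) and $\|U\|_0\le\|p\|_1$, this gives
\be\label{bounds}
\|Jp\|_2+\|\partial_\m p\|_1+\|U\|_0+\|\partial_\m U\|_0+\|\partial_\m\partial_\n U\|_0+\|(J-H)\partial_\m U\|_1\leq C\|p\|_X\,.
\ee
For the last term we used (\ref{hardy}) when $s\le1$ and the decay of $J-H$ when $s\ge1$.

Each operator $T$ in (\ref{lin}) is an isomorphism from $X$ to $Y$. It is bounded by (\ref{bounds}). For the inverse, take $f\in Y$ and let $b_I$ be the terms of the sum $\|f\|_2$. The function (\ref{inverse}) is holomorphic and odd. By (\ref{strip}),
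\[
|w(\tau\x)|\leq Ce^{-(n+1)(1-\tau)s}|w(\x)|\,,\qquad0\leq\tau\leq1\,.
\]
Since $\varrho$ decreases and $n+1>2$,
\be
\varrho(s)^{|I|}|p_I(\x)|\leq Cb_I\int_0^se^{-(n+1)(s-t)-2t}dt\leq Cb_I\,\bar s\,e^{-2s}\,.
\ee
Finally $p'=f/c-(w'/w+c'/c)p$, with $|w'/w|\leq C/\bar s$. Hence $\|p\|_X\leq C\|f\|_2$.

\paragraph{The nonlinear solution.}
We take as unknown the pair $P=(\hat g',v')$, with components in $X$, and set
\[
\hat g=h+\int_0^\x\hat g'\,,\qquad v=\int_0^\x v'\,.
\]
The parameters are $\lambda\in\mathbb C$ and the symmetric matrix $h=\sum_Ih_Iy^I$, with norm $|h|_3=\sum_I3^{|I|}|h_I|$. Since $\varrho\leq2$, the derivatives of $h$ up to second order are bounded in $\B_0$ by $C|h|_3$. Define
\be
\mathcal E(P;h,\lambda)=\big(\hat g_{\m\rho}E^\rho_\n\,,\,E^\theta_\theta\big)\,.
\ee
Like $P$, this is a symmetric matrix and a scalar.

For small $P$ and $h-\eta$, the inverse $\hat g^{-1}$ is given by a convergent Neumann series in $\B_0$. By (\ref{bounds}), each component in (\ref{even}) is its soliton value, which is bounded and even, plus an element of $Y$. The components (\ref{odd}) are odd and lie in $\B_1$, so their products with the factor $\lambda F^{-2}$ lie in $Y$. The soliton values solve the equations, and therefore $\mathcal E$ takes values in $Y$. It is a polynomial in $\lambda$, in $\hat g^{-1}$ and in bounded linear images of $(P,h)$. It is thus holomorphic near $(0;\eta,0)$.

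We know that $\mathcal E(0;h,0)=0$. The derivative of $\mathcal E$ with respect to $P$ at $(0;\eta,0)$ is the operator (\ref{lin}), which is an isomorphism. We can therefore apply the holomorphic implicit function theorem in Banach spaces. It gives $\delta>0$ and $\lambda_0>0$ such that, for $|h-\eta|_3<\delta$ and $|\lambda|<\lambda_0$, the equation $\mathcal E=0$ has a unique small solution $P(h,\lambda)$, which is bounded and holomorphic in the parameters.

By uniqueness $P(h,0)=0$, and $P$ is real when the data and the coordinates are real. Cauchy's inequalities give
\be\label{series}
P=\sum_{j\geq1}\lambda^jP_j\,,\qquad\|P_j\|_X\leq C\lambda_0^{-j}\,.
\ee

\paragraph{The remaining equations.}
Let $\lambda>0$, and let $\omega=L\sqrt{-\det g_{\m\n}}$. The component $E^\x_\theta$ and the components $E^\m_\theta$ vanish by the symmetry $\theta\to-\theta$. Since $E^\m_\n=E^\theta_\theta=0$, the identity $\nabla_ME^M_N=0$ reduces to
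\be
(\omega E^\x_\m)'=0\,,\qquad(\omega E^\x_\x)'+\partial_\m(\omega E^\m_\x)=0\,.
\ee
At $\x=0$ the curvature is bounded and $\omega$ vanishes. The first equation thus gives $E^\x_\m=0$, and the second then gives $E^\x_\x=0$. All of (\ref{bulk}) holds.

\paragraph{The global solution.}
Take a chart in which $h$ is analytic on the scale $D$, and put $x=\epsilon Dy$. By Cauchy's inequalities the components $h_{\m\n}$, regarded as functions of $y$, obey
\[
|h-\eta|_3\leq C\big[(1-3\epsilon)^{-n}-1\big]\,.
\]
We fix $\epsilon$ so that the right-hand side is less than $\delta$. The brane metric is $\lambda^{-1}h_{\m\n}dy^\m dy^\n$, with $\lambda=(\epsilon D)^{-2}$. If $D\geq C_*$ with $C_*$ large enough, then $\lambda\leq\lambda_0/2$ and $\|P\|_X\leq C\lambda$, and $\hat g$ stays Lorentzian near $y=0$ for all $\x$. This gives a solution with property (i) over a neighbourhood of each point of $\Sigma$.

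At order $\lambda^j$ the equations state that the operator (\ref{lin}), with indices raised by $h$, maps $P_j$ to a source built from $h$ and $P_1,\dots,P_{j-1}$. By (\ref{inverse}) this determines $P_j$ uniquely at each point of the brane. The recursion is covariant, and the equations are unchanged when $\hat g$ and $\lambda$ are multiplied by the same constant. The terms of (\ref{series}) therefore define tensor fields with $2j$ derivatives of $h$, which do not depend on the chart or on $D$. Hence the local solutions agree on overlaps and inherit the isometries of $h$. This proves (iii).

For (ii), the bounds on $\hat g-h$ and $v$ follow from (\ref{bounds}). The components (\ref{even}) differ from their soliton values by $O(\lambda e^{-2\x})$. The components (\ref{odd}) are $O(\lambda e^{-\x})$, and they acquire a factor $\lambda^{1/2}F^{-1}$ in an orthonormal frame.

Finally, put $z=e^{-\x}$. Then
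\[
z^2ds^2=dz^2+(zF)^2\hat g_{\m\n}dx^\m dx^\n+(zL_0)^2e^{2v}d\theta^2\,,
\]
where $zF$ and $zL_0$ are analytic and positive at $z=0$. Since $P$ and $P'$ are $O(z^2)$, we have $\partial_z(\hat g,v)=O(z)$ and $\partial_z^2(\hat g,v)=O(1)$. Cauchy's inequalities give the same bounds for their derivatives along the brane. The compactified metric is thus $C^{1,1}$, and the theorem is proved.

\section{Black String-Like Solutions in Five and Six Dimensions}

It remains to check the hypothesis of the theorem for black holes. The scale $D$ is invariant under local isometries, and it is multiplied by $\kappa$ under $h\to\kappa^2h$. For an analytic metric it is bounded below on compact sets, as one sees by translating, normalising and shrinking a finite number of charts.

Consider a stationary black hole with a non-degenerate outer horizon $r=r_+$ and its Kruskal extension. Fix a radius $r_1<r_+$ that lies outside any inner horizon or singularity. Every point with $r_1\leq r\leq r_2$ either lies on the compact bifurcation surface, or is carried by an isometry into a fixed compact slice of the ingoing Eddington-Finkelstein chart. So $D$ is bounded below in this region, and only large $r$ needs attention.

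For the Kerr-Newman metric we use Cartesian Kerr-Schild coordinates. At large $r$ the difference $h-\eta$ is holomorphic and $O(r_+/r)$ on polydiscs of radius $r/10$. After a linear normalisation we have $D\geq r/C$.

For the Schwarzschild-AdS metric of~\cite{CM6,Pap},
\be
h=-N^2dt^2+N^{-2}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2)\,,\qquad N^2=1+\frac{r^2}{L_4^2}-\frac\zeta r\,,
\ee
we use, around a point at radius $r_0$, the coordinates
\[
t=t_0+L_4x^0/r_0\,,\qquad r=r_0e^{x^1/L_4}\,,\qquad\vartheta=\pi/2+x^2/r_0\,,\qquad\phi=x^3/r_0\,.
\]
As $r_0\to\infty$ the components converge to those of Poincar\'e AdS, uniformly on the polydisc $|x^\m|<L_4$. So $D$ is bounded below at large $r$ as well. The same argument, with one angle fewer, applies to the corrected BTZ metric of~\cite{CM5,Pap}, which has $N^2=-M+r^2/L_3^2-\zeta/r$.

In all these cases $D\geq r_+/C$ by scaling, where $C$ now also depends on $r_1/r_+$ and on the dimensionless ratios that fix the shape of the black hole. The theorem also applies to cosmology. For a flat Friedmann metric with scale factor $t^q$, the spatial components near time $t_0$ can be written as $(1+x^0/t_0)^{2q}$, so that $D\geq t_0/C$. The resulting solutions are collected in Table~\ref{table}.

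\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Bulk dimension & Brane metric & Region of the brane & Condition\\
\hline
6 & Kerr, Kerr-Newman & $r>r_1$ & $r_+\geq C\ell$\\
6 & Schwarzschild-AdS & $r>r_1$ & $r_+\geq C\ell$\\
6 & Schwarzschild-dS & $r_1<r<r_2$ & $r_+\geq C\ell$\\
5 & BTZ with $\zeta/r$ correction & $r>r_1$ & $r_+\geq C\ell$\\
6 & flat Friedmann, $t^q$ & $t>C\ell$ & --\\
\hline
\end{tabular}
\end{center}
\caption{Brane metrics with a vacuum bulk for all $0<\x<\infty$ and all couplings in the range (\ref{range}). The black holes are non-extremal. The radius $r_2$ may lie beyond the cosmological horizon, and $C$ then depends on $r_2/r_+$ too. The brane matter is given by (\ref{junction}).}\label{table}
\end{table}

The horizon extends regularly into the bulk. By (iii), its Killing field $\xi$ is a Killing field of (\ref{sol}). On a branch $\mathcal H$ of the brane horizon, choose coordinates $(u,y^A)$ such that $\xi=\kappa_H\,u\,\partial_u$ and $u=0$ is the bifurcation surface. At each $\x$, invariance under the flow of $\xi$ makes $u^2g_{uu}$ and $u\,g_{uA}$ independent of $u$ on $\mathcal H$. Both vanish at $u=0$, so they vanish identically.

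Thus $\xi$ is null and normal on the product of $\mathcal H$ with the $(\x,\theta)$ plane, and this product is a Killing horizon. Its surface gravity is the positive eigenvalue of $\nabla\xi$ where $\xi$ vanishes, and so it equals $\kappa_H$. By (ii), the bulk curvature is bounded on the horizon all the way to the conformal boundary.

\section{The R\^ole of the Gauss-Bonnet Term and of Bulk Matter}

We can now see why matter appeared in the six-dimensional solutions of~\cite{CM6,Pap}. Consider any metric (\ref{metric}) with a regular cone, and write $g_{\m\n}=h_{\m\n}+\x^2B_{\m\n}+O(\x^4)$. At $\x=0$ we have $R^{\theta\m}{}_{\theta\n}=-B^\m_\n$, while $R^{\m\n}{}_{\rho\sigma}$ is the curvature of $h$. If we allow a bulk energy-momentum tensor, the $(\x\x)$ equation on the brane is
\be\label{constraint}
\big(h^{\m\n}-4\alpha G^{\m\n}[h]\big)B_{\m\n}=\frac12R[h]+\frac\alpha2\,\mathcal G[h]-\Lambda+M_*^{-n}T^{(B)\x}_\x\,.
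\ee
The consistency relation of~\cite{PP,Pap} is (\ref{constraint}) without its left-hand side. The relevance of that term was noticed in~\cite{CKP}.

For a four-dimensional Einstein metric with squared Weyl tensor $\mathcal W$, equation (\ref{constraint}) becomes
\be\label{constraint4}
(1+4\alpha\Lambda_b)\,B^\m_\m=2\Lambda_b+\frac43\alpha\Lambda_b^2-\Lambda+\frac\alpha2\,\mathcal W+M_*^{-4}T^{(B)\x}_\x\,.
\ee
For Schwarzschild-(A)dS, $\mathcal W=12\zeta^2/r^6$. The solutions in Table~2 of~\cite{Pap} have either no warping, so that $B=0$, or $L_4^2=12\alpha$, so that $1+4\alpha\Lambda_b=0$. In both cases the left-hand side of (\ref{constraint4}) vanishes, and the $r$-dependence must be cancelled by the pressure $-6\alpha M_*^4\zeta^2/r^6$.

At the value $L_4^2=12\alpha$ this is unavoidable: for $\zeta\neq0$, equation (\ref{constraint4}) excludes every vacuum bulk with a regular cone. For $\alpha\neq0$ it also excludes a vacuum bulk whose warp factor depends only on $\x$. In our solutions the same term is absorbed by the warping. For a Schwarzschild brane, for example, we have exactly
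\be
B^\m_\m=|\Lambda|+\frac{6\alpha\zeta^2}{r^6}\,.
\ee

The leading deformation can be found throughout the bulk for any Ricci-flat $h$ in four dimensions. The source at order $\lambda$ involves only the Ricci tensor, so $P_1=0$. At order $\lambda^2$ the source is quadratic in the curvature of $h$. Its $(\m\n)$ part vanishes, because it antisymmetrises five brane indices. Its contribution to $E^\theta_\theta$ is $-\alpha\mathcal W/2F^4$. From (\ref{lin}) and (\ref{inverse}) we obtain, in units $\ell=1$,
\be
g_{\m\n}=F^2\Big\{h_{\m\n}\big[1+\alpha\,\mathcal W(x)f(\x)\big]+O(D^{-6})\Big\}\,,\qquad
f(\x)=\int_0^\x\frac{d\x_1}{4F^5Q}\int_0^{\x_1}F\,d\x_2\,.
\ee
The function $f$ is positive and bounded, and the remainder is uniform in $\x$ by (\ref{series}). For the Kerr metric $D$ grows like $r$, so far from the black hole the bulk returns to the soliton.

\section{Conclusions}

We proved that every slowly varying analytic solution of the Einstein equations on a thin codimension-2 brane has an exact vacuum bulk, which is regular out to the AdS boundary. This holds for the whole range (\ref{range}) of couplings. It includes large static and rotating black holes, whose horizons extend into the bulk as Killing horizons, and the standard power-law cosmologies at late times. The GB term does not force matter into the bulk. Away from one critical value of the brane curvature, it can be balanced by an inhomogeneous warping.

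The construction has limits. The black hole must be large compared with $\ell$, by a factor that we have not computed. The bulk is built over the exterior, the horizon and part of the interior. Unlike the matter-supported solutions of~\cite{CM6,Pap}, it does not cover a neighbourhood of the central singularity. The metric at the conformal boundary is determined by the brane metric and is not prescribed independently. The horizons are string-like and are not localised in the extra dimensions. Small black holes, the endpoint of the range (\ref{range}) and the stability of the solutions remain open.

\end{document}
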